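\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Tor}{\mathbb T}
\newcommand{\Exp}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\Lambda_L}
\newcommand{\alg}{\mathfrak A}
\newcommand{\Loc}{\mathfrak A^{(\omega)}_{L,\varepsilon,\delta,\ell}}
\newcommand{\Bad}{\mathfrak B_L}
\newcommand{\en}{e_\Delta}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\mes}{\operatorname{mes}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Localization lengths from a Morawetz inequality]
{Localization lengths for the weakly disordered Anderson model
from a Morawetz inequality}
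\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T. Chen's theorem that, in the Anderson model on
$\Z^3$ with small coupling $\lambda$, only a small fraction of the
eigenfunctions can be localized on scales much shorter than
$\lambda^{-2}/\log\frac1\lambda$. No perturbation series, dispersive estimate
or concentration inequality is used. We apply a Morawetz inequality to the
Green function and average its potential term by resampling one site. This
gives a linear inequality for the second moment of the Green function, which
closes when the imaginary part of the energy is a large multiple of
$\lambda^2$. The argument improves the exponents in the theorem, and it also
removes the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_0$ be the nearest neighbor kinetic energy on $\ell^2(\Z^3)$, and let
$V_\omega$ be a potential whose values are bounded, centered, i.i.d.\ random
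variables. The Anderson Hamiltonian is
$$
  H_\omega=H_0+\lambda V_\omega\;.
$$
For small $\lambda$, the mean free path is of order $\lambda^{-2}$, and a
typical eigenfunction should extend at least this far. The main theorem of
T. Chen's paper \cite{chen} confirms this up to a logarithm, with no
restriction on the energy. In this paper we give an elementary proof of that
theorem, with better exponents, and we then remove the logarithm. The Boltzmann
limit, which is a separate theorem in \cite{chen}, is not treated here.

Bounds of this type were first obtained by W. Schlag, C. Shubin and T. Wolff,
\cite{ssw}, in dimensions one and two, by harmonic analysis. The proof in
\cite{chen} follows the method of L. Erd\H os and H.-T. Yau, \cite{ey}. It
expands $e^{-itH_\omega}$ to an order that diverges as $\lambda\to0$, and
estimates the resulting Feynman graphs class by class.

The simplest earlier approach that we know of is due to A. Black, R. Drogin and
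F. Hern\'andez, \cite{bdh1}; see also \cite{her}. For a potential cut off to a
large ball, they bound the first term of the Dyson series by the noncommutative
Khintchine inequality and the dispersive decay of $e^{-itH_0}$. All higher terms
are then bounded in terms of the first. Their estimates hold in operator norm
and apply to every approximate eigenfunction, which ours do not. They lose
powers of $\log\frac1\lambda$, however, whereas the theorem of \cite{chen}
includes the scales $\delta\lambda^{-2}$ with $\delta$ independent of $\lambda$.

Much longer arguments go beyond the scale $\lambda^{-2}$. Quantum diffusion was
derived by L. Erd\H os, M. Salmhofer and H.-T. Yau, \cite{esy}. For Gaussian
potentials, localization lengths of at least $\lambda^{-2-c}$ are obtained in
\cite{bdh2}. For uniformly distributed potentials, a recent preprint of OpenAI,
\cite{oai}, presents a proof of absolutely continuous spectrum on an energy
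interval. We use none of these results.

Our proof works with the Green function $u=(H_\omega-E-i\eta)^{-1}\delta_0$.
Let $m$ be the expected mass of $|u|^2$ on the origin and its neighbors. For
$E$ away from the integers, a Morawetz inequality bounds the mass of $|u|^2$
within distance $r$ of the origin. The troublesome term in it is
$\lambda\langle V_\omega u,Au\rangle$, where $A$ is a bounded nearest neighbor
operator. Because $A$ is local, resampling one site shows that this term has
expectation $O(\lambda^2\eta^{-1}m)$. The outcome is
$$
  \frac1r\sum_{|x|\le r}\Exp|u(x)|^2
  \le C_E\Big(1+\Exp\Im u(0)+\frac{\lambda^2}{\eta}\,m\Big)\;.
$$
We use this inequality twice. For $r$ of order one, its left side controls $m$,
so the last term can be absorbed if $\eta$ is a large multiple of $\lambda^2$.
For $r$ of order $\delta\lambda^{-2}$, it then says that little of the total
mass of $|u|^2$, which is of order $\eta^{-1}$, lies within distance $r$. This
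leaves room for only a few localized eigenfunctions.

The ingredients have well-known sources. The multiplier method is due to
C. Morawetz, \cite{mor}, and its use for local resolvent bounds follows
B. Perthame and L. Vega, \cite{pv}. The underlying positivity is that of
E. Mourre's estimate, \cite{mou}. M. Duerinckx and C. Shirley, \cite{ds}, have
applied Mourre theory at weak disorder in a different way, on the probability
space. Resampling a site replaces Gaussian integration by parts, which, together
with the Ward identity, is a standard tool of random matrix theory; both are
applied to the Anderson model in \cite{bdh2}. Lemma \ref{countlemma} is a
resolvent version of \cite[Lemma 3.1]{chen}, due to Chen, Erd\H os and Yau.
What appears to be new is the closed linear inequality displayed above.

\section{The model and the main theorem}

Throughout, $a$ and $a'$ run over the six unit vectors of $\Z^3$. We set
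$$
  (H_0f)(x)=3f(x)-\frac12\sum_a f(x+a)\;,\qquad
  (V_\omega f)(x)=\omega_xf(x)\;.
$$
The $\omega_x$ are real i.i.d.\ random variables with
$$
  \Exp\,\omega_x=0\;,\qquad |\omega_x|\le b\;.
$$
Nothing else is assumed about their law. The letter $C$ denotes finite constants
that depend only on $b$, and $\|\cdot\|$ is the $\ell^2$ norm or the operator
norm. In frequency space, $H_0$ is multiplication by
$$
  \en(k)=\sum_{j=1}^3(1-\cos2\pi k_j)\;,\qquad k\in\Tor^3=\R^3/\Z^3\;.
$$
The sign of the hopping term is immaterial, since it is reversed by conjugation
with $(-1)^{x_1+x_2+x_3}$.

For $L\in\N$, let $\LL=[-L,L]^3\cap\Z^3$ and $\alg_L=\{1,\dots,|\LL|\}$, and
let $P$ be the projection onto $\ell^2(\LL)$. Let
$\{\psi_\alpha\}_{\alpha\in\alg_L}$ be any measurably chosen orthonormal
eigenbasis of the Dirichlet restriction $H_L=PH_\omega P$ on $\ell^2(\LL)$, with
eigenvalues $e_\alpha$.

We take the notion of a localized state from \cite{chen}. For $0<\delta<1$ and
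$\ell\ge\delta^{-1}$, define
\begin{align*}
  h_\ell(t)&=\min\big\{1,\max\{0,\,2-2t/\lfloor\ell\rfloor\}\big\}\;,\qquad
  K_\ell(x)=\prod_{j=1}^3h_\ell(|x_j|)\;,\\
  R_x(y)&=K_\ell(x-y)-K_{\delta\ell}(x-y)\;.
\end{align*}
Thus $R_x$ cuts off to a shell around $x$ with radii of order $\delta\ell$ and
$\ell$. The localized states are those with index in
$$
  \Loc=\Big\{\alpha\in\alg_L\;\Big|\;
  \sum_{x\in\LL}|\psi_\alpha(x)|\,\|R_x\psi_\alpha\|<\e\Big\}\;.
$$
As explained in \cite{chen}, this class includes the eigenfunctions that decay
exponentially on a scale $O(\delta\ell/\log\ell)$.

\begin{theorem}\label{mainthm}
Let $0<\lambda<1$, $\ell=\lambda^{-2}$, $\lambda^{8/5}\le\delta<1$ and
$0<\e\le\frac12$. Then, for every $L\in\N$,
$$
  \Exp\left[\frac{|\alg_L\setminus\Loc|}{|\alg_L|}\right]
  \ge1-C\delta^{1/4}-C\lambda^{-2}L^{-1}\;.
$$
Moreover,
$$
  \mathbb P\left[\liminf_{L\to\infty}\frac{|\alg_L\setminus\Loc|}{|\alg_L|}
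  \ge1-C\delta^{1/4}\right]=1\;.
$$
\end{theorem}

Theorem 2.1 of \cite{chen} makes the same two assertions for
$\lambda^{14/15}<\delta<1$ and $\e=\delta^{3/7}$, with the larger error
$C\delta^{3/14}$ in place of $C\delta^{1/4}$. It follows from Theorem
\ref{mainthm} if $\delta^{3/7}\le\frac12$, and it holds trivially with $C=2$
otherwise.

\section{Proof of the main theorem}\label{mainsect}

For $E\in\R$ and $\eta>0$, we write
$$
  G=(H_\omega-E-i\eta)^{-1}\;,\qquad G_L=(H_L-E-i\eta)^{-1}\;,\qquad
  u=G\delta_0\;,
$$
where $\delta_x$ is the unit vector at the site $x$. Since $H_\omega$ is real,
$G(x,y)=G(y,x)$. The spectral theorem gives the Ward identity and its integrated
form,
\begin{equation}\label{ward}
  \eta\|G\delta_x\|^2=\Im G(x,x)\;,\qquad
  \eta\int_\R\|G\delta_x\|^2\,dE=\pi\;.
\end{equation}
The operator $G_L-PGP=G_LPH_0(1-P)GP$ has norm at most $2/\eta$ and rank at most
$CL^2$. Its Hilbert--Schmidt norm therefore satisfies
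\begin{equation}\label{boundary}
  \eta^2\|G_L-PGP\|_\HS^2\le CL^2\;.
\end{equation}
We shall discard the energies near the integers. For $\kappa>0$, let
\begin{align*}
  I&=\{E\in[0,6]\;|\;\dist(E,\Z)\ge\kappa\}\;,\\
  \Bad&=\{\alpha\in\alg_L\;|\;[e_\alpha-\eta,e_\alpha+\eta]\not\subset I\}\;.
\end{align*}

The first two lemmas hold for every realization of the potential. One bounds the
number of localized states by the mass of the Green function outside the shell.
The other shows that few states have been discarded.

\begin{lemma}\label{countlemma}
If $\e\le\frac12$, then
$$
  |\Loc\setminus\Bad|\le25\sum_{x\in\LL}Y_x+\frac{CL^2}\eta\;,
  \qquad Y_x:=\eta\int_I\|(1-R_x)G\delta_x\|^2\,dE\;.
$$
\end{lemma}

\begin{proof}
Fix $E$ and put $B=\eta G_L$, so that $\|B\|\le1$. Let $N$ be the matrix on
$\LL$ with columns $N\delta_x=(1-R_x)B\delta_x$. For $\alpha\in\Loc$,
$$
  |\langle\psi_\alpha,(B-N)\psi_\alpha\rangle|
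  =\Big|\sum_{x}\psi_\alpha(x)\langle R_x\psi_\alpha,B\delta_x\rangle\Big|
  \le\sum_x|\psi_\alpha(x)|\,\|R_x\psi_\alpha\|<\frac12\;.
$$
If also $|e_\alpha-E|\le\eta$, then
$|\langle\psi_\alpha,B\psi_\alpha\rangle|\ge2^{-1/2}$, and hence
$|\langle\psi_\alpha,N\psi_\alpha\rangle|\ge\frac15$. By orthonormality and
\eqref{boundary},
\begin{align*}
  \#\{\alpha\in\Loc\;|\;|e_\alpha-E|\le\eta\}&\le25\|N\|_\HS^2\\
  &\le50\,\eta^2\sum_{x\in\LL}\|(1-R_x)G\delta_x\|^2+CL^2\;.
\end{align*}
Now integrate over $E\in I$. Each $\alpha\in\Loc\setminus\Bad$ contributes
$2\eta$ to the left side, and the claim follows.
\end{proof}

\begin{lemma}\label{badlemma}
If $\eta\le\kappa$ and $b\lambda\le\kappa$, then
$|\Bad|\le C(\kappa+L^{-1})|\LL|$.
\end{lemma}

\begin{proof}
All $e_\alpha$ lie in $[-\kappa,6+\kappa]$, so $\alpha\in\Bad$ implies
$\dist(e_\alpha,\Z)<2\kappa$. By the min-max principle, $|\Bad|$ is at most the
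number of Dirichlet eigenvalues of $H_0$ on $\LL$ within $3\kappa$ of $\Z$.
These eigenvalues are the values of $\en$ at the points $n/(4L+4)$,
$n\in\{1,\dots,2L+1\}^3$. Surrounding the points by disjoint cubes of side
$(4L+4)^{-1}$, we get
$$
  |\Bad|\le(4L+4)^3\,
  \mes\{k\in\Tor^3\;|\;\dist(\en(k),\Z)\le3\kappa+CL^{-1}\}\;.
$$
The distribution of $\en$ has density $\rho*\rho*\rho$, where
$\rho(t)=\pi^{-1}(t(2-t))^{-1/2}$ on $(0,2)$. Since $\rho\in L^{3/2}$, Young's
inequality gives $\rho*\rho\in L^3$ and $\rho*\rho*\rho\in L^\infty$. So the
measure above is at most $C(\kappa+L^{-1})$.
\end{proof}

The main estimate concerns the weight
$$
  w_r(x)=\big(1+|x|^2/r^2\big)^{-1/2}\;.
$$
It is proved in Sections \ref{potsect}--\ref{complsect}.

\begin{lemma}\label{keylemma}
There is a constant $\Gamma\ge1$, depending only on $b$, such that if
$$
  0<\kappa\le\dist(E,\Z)\;,\qquad
  \frac{\Gamma\lambda^2}{\kappa^2}\le\eta\le\frac\kappa8\;,\qquad
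  r\ge\frac\Gamma\kappa\;,
$$
then
$$
  \Exp\|w_ru\|^2\le\frac{Cr}\kappa\big(1+\eta\,\Exp\|u\|^2\big)\;.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By enlarging $C$, we may assume that $\delta$ is smaller than a constant
depending on $b$. Choose
\begin{equation}\label{params}
  \kappa=\delta^{1/4}\;,\qquad\eta=\Gamma\lambda^2\kappa^{-2}\;,\qquad
  r=\Gamma\delta\ell\;.
\end{equation}
The hypothesis $\delta\ge\lambda^{8/5}$ reads $\lambda^2\le\kappa^5$. It gives
$r\ge\Gamma/\kappa$, $\eta\le\Gamma\kappa^3\le\kappa/8$ and
$b\lambda\le\kappa$. Thus Lemma \ref{badlemma} applies, and so does Lemma
\ref{keylemma} for all $E\in I$. With \eqref{ward}, the latter yields
\begin{equation}\label{near}
  \eta\int_I\Exp\|w_ru\|^2\,dE\le\frac{C\eta r}\kappa\le C\kappa\;.
\end{equation}

Write $1-R_0=K_{\delta\ell}+\chi$ with $\chi=1-K_\ell$. Since
$0\le K_{\delta\ell}\le2w_r$, the first part is controlled by \eqref{near}. The
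function $\chi$ vanishes at the origin and changes by at most $4/\ell$ between
neighboring sites. Hence $(H_\omega-E-i\eta)\chi u=[H_0,\chi]u$, and
$$
  \|\chi u\|\le\frac{12}{\eta\ell}\,\|u\|\le12\kappa^2\|u\|\;.
$$
Using \eqref{ward} once more, we obtain $\Exp Y_0\le C\kappa$.

By Lemmas \ref{countlemma} and \ref{badlemma}, and since $\eta\ge\lambda^2$,
$$
  \frac{|\Loc|}{|\alg_L|}\le\frac{25}{|\LL|}\sum_{x\in\LL}Y_x
  +C\kappa+C\lambda^{-2}L^{-1}\;.
$$
The $Y_x$ do not depend on $L$. They are the translates of $Y_0$, which is a
bounded function of the i.i.d.\ field $\omega$ by \eqref{ward}. Their average
over $\LL$ therefore has mean $\Exp Y_0$, and by the pointwise ergodic theorem,
\cite{wie}, it converges to $\Exp Y_0$ almost surely as $L\to\infty$. This
proves both assertions.
\end{proof}

\section{Expectation of the potential term}\label{potsect}

This section contains the only cancellation that we need from the randomness.
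Let
$$
  m=\sum_{|x|\le1}\Exp|u(x)|^2\;,
$$
which is finite because $\|u\|\le\eta^{-1}$.

\begin{lemma}\label{potlemma}
Let $(Af)(x)=\sum_aA_a(x)f(x+a)$, with non-random coefficients satisfying
$|A_a(x)|\le1$. Then
$$
  \big|\Exp\langle V_\omega u,Au\rangle\big|\le\frac{24\,b^2\lambda\,m}\eta\;.
$$
\end{lemma}

\begin{proof}
Let $g_y=G\delta_y$. Translating by $-x$ and using the symmetry of $G$,
$$
  \Exp\big[\omega_x\overline{u(x)}\,u(x+a)\big]
  =\Exp\big[\omega_0\,\overline{g_0(-x)}\,g_a(-x)\big]\;.
$$
Let primes denote the same objects with $\omega_0$ replaced by an independent
copy $\omega_0'$. The $g_y'$ are independent of $\omega_0$, which has mean zero.
We may therefore subtract $\overline{g_0'}g_a'$ from $\overline{g_0}g_a$ in the
last expectation. Summing over $x$ and $a$,
\begin{equation}\label{resample}
  \big|\Exp\langle V_\omega u,Au\rangle\big|
  \le b\sum_a\Exp\big\|\overline{g_0}g_a-\overline{g_0'}g_a'\big\|_{\ell^1}\;.
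\end{equation}
The resolvent identity gives
$g_y-g_y'=\lambda(\omega_0'-\omega_0)\,u(y)\,g_0'$. By the Schwarz inequality,
\begin{align*}
  \big\|\overline{g_0}g_a-\overline{g_0'}g_a'\big\|_{\ell^1}
  &\le\|g_0-g_0'\|\,\|g_a\|+\|g_0'\|\,\|g_a-g_a'\|\\
  &\le2b\lambda\Big(|u(0)|\,\|g_0'\|\,\|g_a\|+|u(a)|\,\|g_0'\|^2\Big)\;.
\end{align*}
Both $\|g_a\|$ and $\|g_0'\|$ have the law of $\|u\|$, and by the Ward identity,
$$
  \Exp\|u\|^4=\eta^{-2}\,\Exp\big(\Im u(0)\big)^2\le\eta^{-2}m\;.
$$
By H\"older's inequality with exponents $2,4,4$, each of the two products in the
parentheses has expectation at most $m^{1/2}(\eta^{-2}m)^{1/2}=m/\eta$.
Inserting this in \eqref{resample} proves the lemma.
\end{proof}

\section{A Morawetz inequality on the lattice}\label{morsect}

The next lemma involves only the free operator.

\begin{lemma}\label{morlemma}
There is an absolute constant $C_0\ge1$ with the following property. For every
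$r\ge1$ there is an operator $A$ as in Lemma \ref{potlemma} such that, with
$w=w_r$, for all $f\in\ell^2(\Z^3)$ and $E\in\R$,
\begin{equation}\label{source}
  |(Af)(0)|\le C_0r^{-1}\|wf\|
\end{equation}
and
\begin{equation}\label{morawetz}
\begin{split}
  \Big(\dist(E,\Z)-\frac{C_0}r\Big)\|wf\|^2
  &\le4r\Re\langle(H_0-E)f,Af\rangle\\
  &\quad+\|wf\|\,\|w(H_0-E)f\|\;.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We regard $w$ as a function on $\R^3$. Since $|\nabla\log w|\le r^{-1}\le1$,
\begin{equation}\label{slow}
  |w(x)-w(y)|\le Cr^{-1}w(y)\qquad\text{for }|x-y|\le2\;.
\end{equation}

\medskip\noindent{\em The multiplier.}
For $\xi\in\R^3$, let $s=(1+|\xi|^2)^{1/2}$ and $\Phi(\xi)=s-\log(1+s)$. Then
$$
  \nabla\Phi=\frac\xi{1+s}\;,\qquad
  \Hess\Phi=\frac1{1+s}-\frac{\xi\otimes\xi}{s(1+s)^2}
  \ge\frac1{s(1+s)}\ge\frac1{2s^2}\;,
$$
and the third derivatives of $\Phi$ are $O(s^{-2})$. So $\phi(x)=r\Phi(x/r)$
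satisfies
\begin{equation}\label{phibounds}
  |\nabla\phi(x)|\le\min\Big\{1,\frac{|x|}r\Big\}\;,\qquad
  \Hess\phi\ge\frac{w^2}{2r}\;,\qquad
  |\nabla^3\phi|\le\frac{Cw^2}{r^2}\;.
\end{equation}
We define
$$
  (Af)(x)=\frac12\sum_a\big(\phi(x+a)-\phi(x)\big)f(x+a)\;.
$$
The coefficients are bounded by $1$ everywhere, and by $r^{-1}$ at $x=0$. This
gives \eqref{source}. Moreover, $A^*=-A$, so that
\begin{equation}\label{comm}
  2\Re\langle(H_0-E)f,Af\rangle=\langle f,[H_0,A]f\rangle\;.
\end{equation}

\medskip\noindent{\em The commutator controls the gradient.}
From the definitions of $H_0$ and $A$,
$$
  \langle f,[H_0,A]f\rangle
  =-\frac14\sum_{y}\sum_{a,a'}\phi_{a,a'}(y)\,\overline{f(y-a)}\,f(y+a')\;,
$$
where
\begin{align*}
  \phi_{a,a'}(y)&=\phi(y+a')-\phi(y)-\phi(y-a+a')+\phi(y-a)\\
  &=\int_0^1\!\!\int_0^1a\cdot\Hess\phi(y-ta+t'a')\,a'\,dt\,dt'\\
  &=a\cdot\Hess\phi(y)\,a'+O\big(r^{-2}w(y)^2\big)\;.
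\end{align*}
The last step uses \eqref{slow} and \eqref{phibounds}. By \eqref{slow} and the
Schwarz inequality, the error terms contribute $O(r^{-2}\|wf\|^2)$ to the sum.
The main terms add up to $\sum_y\overline{Df(y)}\cdot\Hess\phi(y)\,Df(y)$, where
$$
  Df(y):=\frac12\sum_aa\,f(y+a)=-\frac12\sum_aa\,f(y-a)\in\mathbb C^3
$$
is the symmetric difference gradient. Hence, by \eqref{phibounds} and
\eqref{comm},
\begin{equation}\label{gradient}
  \|wDf\|^2\le4r\Re\langle(H_0-E)f,Af\rangle+Cr^{-1}\|wf\|^2\;.
\end{equation}

\medskip\noindent{\em The gradient controls the function.}
For real $\theta$, we have
$\dist(\cos\theta,\Z)\le1-|\cos\theta|\le\sin^2\theta$. Therefore,
$$
  \dist(E,\Z)\le\sum_{j=1}^3\sin^22\pi k_j+|\en(k)-E|
  \qquad\text{for all }k\in\Tor^3\;.
$$
The sum on the right is the symbol of $D^*D$. Multiplying by
$|\widehat{wf}(k)|^2$ and integrating, we find
\begin{equation}\label{symbol}
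  \dist(E,\Z)\|wf\|^2\le\|D(wf)\|^2+\|wf\|\,\|(H_0-E)(wf)\|\;.
\end{equation}
By \eqref{slow}, we have $\|wDf\|\le C\|wf\|$ and
$$
  \|[D,w]f\|+\|[H_0,w]f\|\le Cr^{-1}\|wf\|\;.
$$
Moving $w$ to the left of $D$ and of $H_0-E$ thus changes the right side of
\eqref{symbol} by at most $Cr^{-1}\|wf\|^2$. Now \eqref{gradient} gives
\eqref{morawetz}.
\end{proof}

\section{Completion of the proof}\label{complsect}

\begin{proof}[Proof of Lemma \ref{keylemma}]
We require $\Gamma\ge\max\{8b^2,4C_0\}$. The hypotheses give
$\kappa\le\frac12$ and $\Gamma\lambda^2\le\kappa^3/8$, so that
$\eta+b\lambda\le\kappa/4$. Put
$$
  M_r=\Exp\|w_ru\|^2\;,\qquad n=1+\eta\,\Exp\|u\|^2\;,\qquad
  q=\frac{\lambda^2m}\eta\;.
$$
These quantities are finite.

Let $r$ be any number with $r\ge r_0:=4C_0/\kappa$, and let $A$ be the operator
from Lemma \ref{morlemma}. The Green function solves
$$
  (H_0-E)u=\delta_0+i\eta u-\lambda V_\omega u\;.
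$$
In particular, $\|w_r(H_0-E)u\|\le1+\frac\kappa4\|w_ru\|$. We pair the three
terms on the right with $Au$, and estimate them by \eqref{source}, by
$\|A\|\le6$, and by Lemma \ref{potlemma}, respectively. This gives
$$
  \Exp\Re\langle(H_0-E)u,Au\rangle\le C_0r^{-1}M_r^{1/2}+6n+24b^2q\;.
$$
The expectation of \eqref{morawetz} with $f=u$ therefore yields
$$
  \frac\kappa2M_r\le CM_r^{1/2}+Cr(n+q)\;.
$$
Since $CM_r^{1/2}\le\frac\kappa4M_r+C^2\kappa^{-1}$ and $\kappa^{-1}\le rn$, we
arrive at
\begin{equation}\label{closed}
  M_r\le\frac{C_1r}\kappa\,(n+q)\qquad\text{for all }r\ge r_0\;,
\end{equation}
where $C_1$ depends on $b$ but not on the choice of $\Gamma$.

We first use \eqref{closed} with $r=r_0$. Since $w_{r_0}(x)^2\ge\frac12$ for
$|x|\le1$, we have $m\le2M_{r_0}$, and so
$$
  q\le8C_0C_1\frac{\lambda^2}{\eta\kappa^2}\,(n+q)
  \le\frac{8C_0C_1}\Gamma\,(n+q)\;.
$$
If we also take $\Gamma\ge16C_0C_1$, then $q\le n$. A second use of
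\eqref{closed} now gives $M_r\le2C_1r\kappa^{-1}n$ for every
$r\ge\Gamma/\kappa$, as claimed.
\end{proof}

The proof of Theorem \ref{mainthm} is now complete. In Sections
\ref{potsect}--\ref{complsect}, the dimension affects only the constants. Lemma
\ref{keylemma} thus holds on $\Z^d$ for every $d\ge1$.

\section{Removal of the logarithm}

The logarithm in the localization length comes from the definition of $\Loc$,
which requires very small tails. The estimate \eqref{near} also controls
eigenfunctions that merely have a fixed part of their mass in one cube. Let
$\mu_\alpha$ be the maximum of $\|1_Q\psi_\alpha\|^2$ over all lattice cubes $Q$
with $\lceil\delta\lambda^{-2}\rceil$ sites on a side.

\begin{theorem}\label{nologthm}
For $0<\lambda<1$, $\lambda^{8/5}\le\delta<1$ and $L\in\N$,
$$
  \Exp\Big[\frac1{|\alg_L|}\sum_{\alpha\in\alg_L}\mu_\alpha^2\Big]
  \le C\delta^{1/4}+C\lambda^{-2}L^{-1}\;.
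$$
\end{theorem}

\begin{proof}
We may again assume that $\delta$ is small, and we keep the parameters
\eqref{params}. Let $\mathcal Q$ be a tiling of $\Z^3$ by cubes of the above
size. Any cube of this size meets at most eight tiles, so
$\mu_\alpha^2\le8\sum_{Q\in\mathcal Q}\|1_Q\psi_\alpha\|^4$.

The operator $\eta\Im G_L$ has the positive eigenvalues
$c_\alpha=\eta^2/((e_\alpha-E)^2+\eta^2)$. Hence,
\begin{align*}
  \eta^2\|1_QG_L1_Q\|_\HS^2&\ge\eta^2\|1_Q(\Im G_L)1_Q\|_\HS^2\\
  &=\sum_{\alpha,\beta}c_\alpha c_\beta
  |\langle\psi_\alpha,1_Q\psi_\beta\rangle|^2
  \ge\frac14\sum_{|e_\alpha-E|\le\eta}\|1_Q\psi_\alpha\|^4\;.
\end{align*}
If $x$ and $y$ lie in the same tile, then $w_r(y-x)\ge\frac12$. Summing over
$Q\in\mathcal Q$ and using \eqref{boundary}, we get
$$
  \sum_{|e_\alpha-E|\le\eta}\mu_\alpha^2
  \le C\eta^2\sum_{x\in\LL}\|w_r(\,\cdot-x)\,G\delta_x\|^2+CL^2\;.
$$
We integrate over $I$, divide by $2\eta$, and take expectations. By translation
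invariance and \eqref{near},
$$
  \Exp\sum_{\alpha\notin\Bad}\mu_\alpha^2\le C\kappa|\LL|+C\lambda^{-2}L^2\;.
$$
Since $\mu_\alpha\le1$, Lemma \ref{badlemma} bounds the remaining terms.
\end{proof}

In particular, for large $L$, the expected fraction of eigenfunctions with half
of their mass in some cube of side $\delta\lambda^{-2}$ is $O(\delta^{1/4})$,
uniformly in $\lambda\le\delta^{5/8}$.

\end{document}
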